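\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ecl}{ecl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Spec}{Spec}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Cexp}{\C_{\exp}}
\newcommand{\subs}{\subseteq}
\newcommand{\minus}{\smallsetminus}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\restrict}[1]{{\upharpoonright}_{#1}}
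\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{On the Full Excellence Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Zilber's exponential fields are shown to satisfy the excellence axiom
  over every countable crown, a question left open by Bays and Kirby.
  This does not follow from the general theory: there is an uncountably
  categorical class which satisfies all the other axioms of
  quasiminimal excellent classes, but not this one. We also prove that
  the Zilber-style and Shelah-style forms of the axiom are equivalent.
\end{abstract}

Zilber introduced quasiminimal excellent classes in \cite{Zil05a}, and
their purpose was the assertion of \cite{Zil05b} that his exponential
fields form such a class. The difficult axiom is excellence, which says
that types over certain unions of closed sets, called crowns, are
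determined by finite data. The proof of this axiom in \cite{Zil05b} had
a gap. Bays and Kirby \cite{BK13} repaired it for a special family of
crowns, whose faces share an infinite-dimensional closed set. They
noted that these crowns suffice for categoricity, and that they had not
been able to prove the full axiom. Soon afterwards Bays, Hart,
Hyttinen, Kes\"al\"a and Kirby \cite{BHHKK} showed that for such
special crowns excellence follows from the other axioms. Their theorem
is usually summarized by saying that excellence is redundant.

This article is about the axiom in full, as stated in \cite{Kir07}.
There are three results.
\begin{itemize}
\item Zilber's exponential fields satisfy the full axiom
  (theorem~\ref{main}). So his assertion is true as he made it.
\item The full axiom is not redundant, even for uncountably categorical
  classes (theorem~\ref{example}). Thus question~1 of \cite{Kir07},
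  which asks for a class satisfying the other axioms but not
  excellence, has a positive answer as posed, although by
  \cite{BHHKK} the answer is negative for the special crowns.
\item The full axiom is equivalent to the Shelah-style extension
  property (theorem~\ref{equivalence}). This answers question~2 of
  \cite{Kir07}.
\end{itemize}
The main step for the first result is a specialization theorem for
exponential-algebraic closure, proposition~\ref{specialization}, which
also holds unconditionally in the complex exponential field $\Cexp$.
The central problem of the subject is Zilber's conjecture that $\Cexp$
is quasiminimal. The present results fall short of that conjecture, and
do not establish any new case of it.

Several of the ideas used have earlier sources. The reduction of
excellence to the Kummer theory of an independent system of fields is
the strategy of \cite{Zil05b} and \cite{BK13}, and the Kummer theory is
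due to Bays and Zilber \cite{BZ11}. Blurring the exponential map by
constants is taken from \cite{Kir19}. The Baire category argument in
lemma~\ref{Baire} is a relative of the non-splitting argument of
\cite{BHHKK}.

\section{The Definitions}

Fix a countable language and a class $\Cat$ of structures, each with a
closure operator $\cl$. We write $\tp$ for the quantifier-free type. The
axioms are numbered as in \cite{Kir07}.

\begin{description}
\item[I: Pregeometry] Each $\cl$ is a pregeometry in which finite sets
  have countable closure. Closed subsets of members of $\Cat$ are in
  $\Cat$, and partial embeddings preserve the relation $y \in \cl(X)$.

\item[II: Homogeneity] Let $H,H' \in \Cat$, and let $g: G \to G'$ be an
  isomorphism between subsets of $H$ and $H'$ which are countable and
  closed, or empty.
  \begin{description}
  \item[II.1] If $x \in H \minus \cl(G)$ and $x' \in H' \minus \cl(G')$
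    then $g \cup \{(x,x')\}$ is a partial embedding.
  \item[II.2] If $X$ is finite and $y \in \cl(G \cup X)$, then each
    partial embedding $G \cup X \to H'$ extending $g$ extends to $y$.
  \end{description}
\end{description}

A \emph{crown} in $H$ is a set $C = \bigcup_{i=1}^n \cl(B_i)$, where
$n \ge 1$ and $B = \bigcup_{i=1}^n B_i$ is independent. We call $B$ its
\emph{basis} and the sets $\cl(B_i)$ its \emph{faces}. A partial
embedding is \emph{closed} if it takes each closed set contained in its
domain to a closed set.

\begin{description}
\item[III: Excellence] Let $C \subs H$ be a countable crown, let
  $g: C \to H'$ be a closed partial embedding, and let $X \subs \cl(C)$
  be finite. There is a finite $C_0 \subs C$ such that, for
  $f : X \to H'$, if $f \cup g\restrict{C_0}$ is a partial embedding
  then so is $f \cup g$.

\item[IV: Chains] $\Cat$ is closed under unions of chains of closed
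  embeddings, and has an infinite-dimensional member.
\end{description}

The crowns treated in \cite{BHHKK} are those with $B$ infinite and
$B_i = B \minus \{b_i\}$. We will also consider the Shelah-style
statement:
\begin{description}
\item[III${}^{\mathrm{S}}$] Every closed partial embedding defined on a
  countable crown $C$ extends to a closed embedding of $\cl(C)$.
\end{description}

Throughout, $\Cat$ satisfies I and II. The following is contained in
\cite[section~2]{Kir07}.

\begin{fact}\label{homogeneity}
  Let $H \in \Cat$ be countable.
  \begin{enumerate}
  \item Finite tuples from $H$ with the same type are conjugate under
    $\Aut(H)$.
  \item If $G \subs H$ is closed and $B$ is a basis of $H$ over $G$,
    then each automorphism of $G$ extends to an automorphism of $H$
    fixing $B$ pointwise.
  \end{enumerate}
\end{fact}

\begin{lemma}\label{fix basis}
  Let $H \in \Cat$ be countable, with basis $B$. Let $A \subs H$ be
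  finite with $A \subs \cl(A \cap B)$, and let $x$ be a finite tuple
  from $\cl(A)$. If $\tp(x'/A) = \tp(x/A)$, then some
  $\sigma \in \Aut(H)$ fixes $A \cup B$ pointwise and takes $x$ to
  $x'$.
\end{lemma}
\begin{proof}
  Some automorphism fixes $A$ and takes $x$ to $x'$. Restrict it to
  $G = \cl(A \cap B) = \cl(A)$, and extend the restriction so as to fix
  $B \minus A$, which is a basis of $H$ over $G$.
\end{proof}

Such a $\sigma$ preserves each face of any crown whose basis is
contained in $B$.

\section{Two forms of excellence}

\begin{defn}
  A countable crown $C$ is \emph{good} if for each finite tuple $x$ from
  $\cl(C)$ there is a finite $C_0 \subs C$ such that, for all $x'$ from
  $\cl(C)$,
  \[\tp(x'/C_0) = \tp(x/C_0) \implies \tp(x'/C) = \tp(x/C).\]
\end{defn}

This is the case of axiom III where $g$ is the identity.

\begin{lemma}\label{good suffices}
  Axiom III holds for every good crown.
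\end{lemma}
\begin{proof}
  Let $x$ enumerate $X$, and take $C_0$ as in the definition, enlarged
  so that $x$ lies in $\cl(C_0)$. Suppose $f \cup g\restrict{C_0}$ is a
  partial embedding, and let $c$ be a finite tuple from $C$ which
  includes $C_0$. Then $f(x)$ lies in $\cl(g(c))$, so by II.2 there is
  $x'$ in $\cl(c)$ with $\tp(x',c) = \tp(f(x),g(c))$. In particular
  $\tp(x'/C_0) = \tp(x/C_0)$. Hence
  $\tp(x,c) = \tp(x',c) = \tp(f(x),g(c))$.
\end{proof}

For a countable crown $C$ with basis $B$, let $\mathcal{G}(C)$ be the
group of permutations of $C$ which are partial embeddings and fix $B$
pointwise. It preserves each face. It is closed in $\Sym(C)$ for the
topology of pointwise convergence, so it is a Polish group.

\begin{lemma}\label{Baire}
  If every element of $\mathcal{G}(C)$ extends to an embedding of
  $\cl(C)$ into itself, then $C$ is good.
\end{lemma}
\begin{proof}
  Let $x$ be a finite tuple from $\cl(C)$. Let $\Sigma$ be the set of
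  $g \in \mathcal{G}(C)$ such that $\tp(x,g(c)) = \tp(x,c)$ for every
  finite tuple $c$ from $C$. This is a closed subgroup.

  Choose an extension $\hat{g}$ of each $g \in \mathcal{G}(C)$. If
  $\hat{g}(x) = \hat{h}(x)$ then
  \[\tp(x,c) = \tp(\hat{g}(x),g(c)) = \tp(\hat{h}(x),g(c))
    = \tp(x,h^{-1}g(c))\]
  for all $c$, so $h^{-1}g \in \Sigma$. As $\cl(C)$ is countable,
  $\Sigma$ has countable index, and by the Baire category theorem it is
  open. So $\Sigma$ contains the pointwise stabilizer of a finite
  $C_0 \subs C$. Enlarge $C_0$ so that both $C_0$ and $x$ lie in
  $\cl(C_0 \cap B)$.

  Suppose $\tp(x'/C_0) = \tp(x/C_0)$. By lemma~\ref{fix basis},
  $x' = \sigma(x)$ for an automorphism $\sigma$ of $\cl(C)$ fixing
  $C_0 \cup B$. The restriction of $\sigma^{-1}$ to $C$ lies in
  $\Sigma$, so $\tp(x',c) = \tp(x,\sigma^{-1}(c)) = \tp(x,c)$ for all
  $c$ from $C$.
\end{proof}

\begin{theorem}\label{equivalence}
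  For a class satisfying I and II, the following are equivalent: axiom
  III holds; axiom III${}^{\mathrm{S}}$ holds; every countable crown is
  good.
\end{theorem}
\begin{proof}
  That III implies III${}^{\mathrm{S}}$ is \cite[lemma~3.2]{Kir07}. By
  lemmas~\ref{good suffices} and~\ref{Baire}, it remains only to check
  that III${}^{\mathrm{S}}$ applies to each $g \in \mathcal{G}(C)$,
  that is, that $g$ is closed.

  Let $X \subs C$ be closed and let $y \in \cl(g(X_0))$, with
  $X_0 \subs X$ finite. Take a finite $B_0 \subs B$ with
  $X_0 \subs \cl(B_0)$. Lemma~\ref{fix basis} gives an automorphism
  $\sigma$ of $\cl(C)$ which fixes $B$ and agrees with $g$ on $X_0$.
  Then $y \in \sigma(\cl(X_0)) \subs \sigma(C) = C$. So $g^{-1}(y)$ is
  defined, and it lies in $\cl(X_0) \subs X$. Hence $g(X)$ is closed.
\end{proof}

Lemma~\ref{Baire} also shows how far the theorem of \cite{BHHKK}
reaches. The next statement is the inductive step in the proof of
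\cite[theorem~3.3]{Kir07}. That step uses excellence only for the
crowns covered by \cite[proposition~6.2]{BHHKK}, so it needs just
axioms I and II.

\begin{fact}\label{cube}
  Let $G \subs H \in \Cat$ be closed of dimension $\aleph_0$, and let
  $X$ be finite, nonempty and independent over $G$. Suppose that for
  each $Y \subsetneq X$ we have an automorphism $f_Y$ of $\cl(G \cup Y)$
  fixing $Y$ pointwise, with $f_Y \subs f_{Y'}$ whenever $Y \subs Y'$.
  Then the $f_Y$ have a common extension to an automorphism of
  $\cl(G \cup X)$ fixing $X$ pointwise.
\end{fact}

\begin{prop}\label{infinite core}
  A countable crown with $\bigcap_i B_i$ infinite is good.
\end{prop}
\begin{proof}
  Let $G = \cl(\bigcap_i B_i)$ and let $g \in \mathcal{G}(C)$. Define
  automorphisms $f_X$ of $\cl(G \cup X)$ by induction on the finite
  subsets $X$ of $B \minus G$. If $X$ is contained in some $B_i$, take
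  the restriction of $g$. Otherwise use fact~\ref{cube}. The union of
  the $f_X$ is an automorphism of $\cl(C)$ extending $g$, so
  lemma~\ref{Baire} applies.
\end{proof}

\section{A class which is not excellent}

The example is a projective space over a division ring whose inner
automorphisms do not form a discrete group.

Let $F = \Q(s_i,t_i : i \in \N)$ be a rational function field. Let $D$
be the $F$-algebra generated by elements $x_i,y_i$ with
\[x_i^2 = s_i, \qquad y_i^2 = t_i, \qquad x_iy_i = -y_ix_i,\]
where generators with different indices commute. It is a central
localization of a skew polynomial ring over $\Q$, hence a domain. It is
also a union of finite-dimensional $F$-algebras, so it is a countable
division ring. Any finite subset of $D$ commutes with $x_i$ for large
$i$, so:
\begin{itemize}
\item[$(*)$] every finite subset of $D$ is centralized by a noncentral
  element.
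\end{itemize}

Let $V$ be a left $D$-vector space of dimension $\aleph_0$, and let
$M = \PP(V)$ be the set of its one-dimensional subspaces $\gen{v}$, with
projective span as closure. An additive map $\phi$ is \emph{semilinear}
if $\phi(\lambda v) = \alpha(\lambda)\phi(v)$ for some automorphism
$\alpha$ of $D$. Give $M$ a relation symbol for each orbit on finite
tuples of the group of semilinear bijections of $V$. The language is
countable, and partial embeddings preserve and reflect dependence. Any
injective semilinear map from a subspace of $V$ into $V$ induces a
partial embedding. There is a converse.

\begin{lemma}\label{semilinear}
  Let $G \subs M$ be closed, let $X \subs M$ be finite, and let
  $h : G \cup X \to M$ be a partial embedding with $h(G)$ closed. Then
  $h$ is induced by an injective semilinear map on the span of
  $G \cup X$.
\end{lemma}
\begin{proof}
  Write $G = \PP(U)$. If $\dim U \le 1$ then $G \cup X$ is finite and
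  the statement holds by definition. Otherwise fix independent
  $e_1,e_2 \in U$, and a vector $e_1'$ spanning $h\gen{e_1}$. For each
  finite $Y \subs G \cup X$ containing $\gen{e_1}$, choose a semilinear
  bijection $\phi_Y$ of $V$ inducing $h$ on $Y$. Multiplication by a
  nonzero scalar is semilinear and acts trivially on $M$, so we may
  assume $\phi_Y(e_1) = e_1'$. Let $\alpha_Y$ be the associated
  automorphism of $D$.

  Let $u \in U \minus De_1$. Once $Y$ contains $\gen{u}$ and
  $\gen{e_1+u}$, the vector $\phi_Y(u)$ is the unique $v \in h\gen{u}$
  with $e_1' + v \in h\gen{e_1+u}$. Such vectors $u$ generate $U$
  additively, so $\phi_Y(u)$ is eventually constant for every $u \in U$.
  Call its value $\phi(u)$. Since
  $\phi_Y(\lambda e_1) = \alpha_Y(\lambda)e_1'$, the $\alpha_Y$
  likewise converge to a ring endomorphism $\alpha$, and
  $\phi(\lambda u) = \alpha(\lambda)\phi(u)$.

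  For $\mu \in D$, the point $\gen{e_1' + \mu\phi(e_2)}$ lies in the
  closed set $h(G)$. Its preimage is on the line through $\gen{e_1}$
  and $\gen{e_2}$, and is not $\gen{e_2}$, so it is some
  $\gen{e_1 + \lambda e_2}$. Then $\mu = \alpha(\lambda)$. Thus $\alpha$
  is an automorphism.

  Now choose $v_1,\ldots,v_k$, spanning points of $X$, which form a
  basis over $U$ of the span of $G \cup X$. Write each $x \in X$ as
  $\gen{u_x + \sum_j \lambda_{xj} v_j}$ with $u_x \in U$. Take
  $Y \supseteq X$ so large that $\phi_Y$ agrees with $\phi$ on the
  $u_x$, and $\alpha_Y$ agrees with $\alpha$ on the $\lambda_{xj}$.
  Extend $\phi$ semilinearly by $\phi(v_j) = \phi_Y(v_j)$. The extension
  induces $h$ on $G \cup X$, and it is injective because $h$ preserves
  independence.
\end{proof}

\begin{theorem}\label{example}
  There is an uncountably categorical class which satisfies axioms I,
  II and IV, but neither III nor III${}^{\mathrm{S}}$.
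\end{theorem}
\begin{proof}
  Axiom I is clear for $M$ and its closed subsets. For II.1, $g$ is
  induced by a semilinear map by lemma~\ref{semilinear}, and we extend
  that map by sending a vector spanning $x$ to one spanning $x'$. Axiom
  II.2 is immediate from the lemma. By \cite[section~2]{BHHKK}, the
  class generated by $M$ and its closed subsets under isomorphisms and
  unions of chains satisfies I, II and IV, and is uncountably
  categorical.

  By theorem~\ref{equivalence}, it is enough to find a crown which is
  not good. Take independent vectors $e_1,\ldots,e_4$ and let
  \[C = \PP(De_1 + De_2) \cup \PP(De_3 + De_4), \qquad
    x = \gen{e_1+e_3}.\]
  Let $C_0 \subs C$ be finite. By $(*)$ there is a noncentral $d \in D$
  commuting with each $\lambda$ such that
  $\gen{e_3 + \lambda e_4} \in C_0$. The linear map taking
  $(e_1,e_2,e_3,e_4)$ to $(e_1,e_2,de_3,de_4)$ sends
  $\gen{e_3 + \lambda e_4}$ to $\gen{e_3 + d^{-1}\lambda d\, e_4}$, so it
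  fixes $C_0$ pointwise. Hence $x' = \gen{e_1 + de_3}$ has the same type
  as $x$ over $C_0$.

  Choose $\mu \in D$ not commuting with $d$. If $\tp(x'/C) = \tp(x/C)$,
  there is a semilinear $\phi$ taking $x$ to $x'$ and fixing the points
  spanned by
  \[e_1,\ e_2,\ e_1+e_2,\ e_1+\mu e_2,\quad
    e_3,\ e_4,\ e_3+e_4,\ e_3 + \mu e_4.\]
  Scale $\phi$ so that $\phi(e_1) = e_1$, and let $\alpha$ be its
  automorphism of $D$. The first four points give $\phi(e_2) = e_2$ and
  $\alpha(\mu) = \mu$. From $\phi(x) = x'$ we get $\phi(e_3) = de_3$,
  and then $\phi(e_4) = de_4$. The last point now gives
  $d^{-1}\mu d = \mu$, a contradiction.
\end{proof}

So the full axiom has to be proved separately in each example, and we
turn to exponential fields.

\section{Specialization in exponential fields}

A \emph{Zilber field} is a model of the axioms of \cite{Zil05b}: an
algebraically closed field of characteristic zero with a surjective
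exponential map with kernel $\tau\Z$, which has the Schanuel property,
is strongly exponentially-algebraically closed, and has the countable
closure property. In a suitable expansion by definitions these fields
satisfy axioms I, II and IV, with exponential-algebraic closure $\ecl$
as the pregeometry. Complete proofs are in \cite{BK18}.

In this section $M$ is either a Zilber field or $\Cexp$. An
\emph{E-derivation} is a derivation $\partial : M \to M$ with
$\partial e^x = e^x \partial x$ for all $x$. By definition, $\ecl(X)$
consists of the coordinates of the tuples $u \in M^r$ satisfying a
system $f_1(u,e^u) = \cdots = f_r(u,e^u) = 0$, where the $f_i(U,W)$ are
polynomials over $\Z[X]$ and the matrix
\[J = \left(\frac{\partial f_i}{\partial U_j}
   + W_j \frac{\partial f_i}{\partial W_j}\right)_{i,j}\]
is invertible at $(u,e^u)$. Closed sets are algebraically closed
subfields, closed under exponentials and logarithms.

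\begin{fact}[\cite{Kir10}]\label{derivations}
  The operator $\ecl$ is a pregeometry, and $x \in \ecl(X)$ if and only
  if every E-derivation vanishing on $X$ vanishes at $x$.
\end{fact}

\begin{fact}[\cite{Ax71}]\label{Ax}
  Let $K$ be the field of common constants of a set $\Delta$ of
  E-derivations, and let $y_1,\ldots,y_n$ be $\Q$-linearly independent
  modulo $K$. Then $\td(y,e^y/K)$ is at least $n$ plus the rank of the
  matrix $(\partial y_i)_{\partial \in \Delta,\, i \le n}$.
\end{fact}

Fix an $\ecl$-basis $\mathcal{B}$ of $M$. For $S \subs \mathcal{B}$ write
$L_S = \ecl(S)$, and put $k = L_\emptyset$. By fact~\ref{derivations},
for each $b \in \mathcal{B}$ there is a unique E-derivation $\partial_b$
which takes the value $1$ at $b$ and vanishes on the rest of
$\mathcal{B}$. If $S$ is finite, any E-derivation $\partial$ agrees on
$L_S$ with $\sum_{b \in S} (\partial b) \partial_b$. It follows that, for
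every $S \subs \mathcal{B}$,
\begin{equation}\label{constants}
  L_S = \{x \in M \mid \partial_b x = 0 \text{ for all }
  b \in \mathcal{B} \minus S\}.
\end{equation}
The $\partial_b$ commute, since their commutators are E-derivations
vanishing on $\mathcal{B}$. So each $\partial_b$ maps each $L_S$ into
itself.

Let $\G = \G_{\mathrm{a}} \times \G_{\mathrm{m}}$. On $\G^n$ take
coordinates $(z,w)$ and put $\omega_i = dz_i - dw_i/w_i$. An irreducible
subvariety $V \subs \G^n$ is \emph{free} if no nontrivial integer linear
combination of the $z_i$ and no nontrivial monomial in the $w_i$ is
constant on it. It is \emph{rotund} if its image under each integer
matrix of rank $r$ has dimension at least $r$. In a Zilber field, the
points $(a,e^a)$ are Zariski dense in every free and rotund variety of
dimension $n$.

Specializing the parameters of a free variety can destroy freeness. We
get around this by solving the exponential equations only up to factors
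from $k$, which the derivations do not see.

\begin{lemma}\label{blurred}
  Let $V \subs \G^n$ be smooth, irreducible and locally closed, and
  suppose $\omega_1,\ldots,\omega_n$ form a basis of its cotangent space
  at every point. Then there is $(a,a') \in V(M)$ with
  $a_i' \in k^\times e^{a_i}$ for each $i$.
\end{lemma}
\begin{proof}
  If $M = \Cexp$, the map $(z,w) \mapsto (w_ie^{-z_i})_i$ is a local
  biholomorphism on $V$. So it takes a value with coordinates in the
  dense subfield $\Q(\sqrt{-1})$ of $k$.

  For a Zilber field we use induction on $n$, the case $n=0$ being
  trivial. An integer matrix of rank $r$ pulls the forms $\omega_i$ back
  to forms spanning an $r$-dimensional space at each point of $V$, so
  $V$ is rotund. If it is free we are done. Otherwise, after a change of
  coordinates in $\mathrm{GL}_n(\Z)$, one of $z_1$ and $w_1$ is constant
  on $V$. Since $\omega_1$ vanishes nowhere, the other has nowhere
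  vanishing differential, and takes all but finitely many values. As $k$
  is infinite, $e^k \subs k$, and $\exp$ is surjective, we can choose
  one of those values so that $w_1 \in k^\times e^{z_1}$. A component of
  the corresponding fibre is a subvariety of $\G^{n-1}$ on which
  $\omega_2,\ldots,\omega_n$ satisfy the hypothesis.
\end{proof}

\begin{prop}[Specialization]\label{specialization}
  Let $T \subs \mathcal{B}$ and let $R \subs M$ be a finitely generated
  $L_T$-algebra. There is an $L_T$-algebra homomorphism
  $\pi : R \to L_T$ such that $\pi(R \cap L_S) \subs L_{S \cap T}$ for
  all $S \subs \mathcal{B}$.
\end{prop}
\begin{proof}
  Write $K = L_T$. There are distinct
  $c_1,\ldots,c_g \in \mathcal{B} \minus T$ and a tuple $u$, including
  generators of $R$, which solves a system $f(c,u,e^u) = 0$ over $K$
  with $J$ invertible. Extend $c$ by some of the $u_j$ to a basis of the
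  $\Q$-span of $c,u$ modulo $K$, and divide this basis by a suitable
  positive integer $N$. We get $y_1,\ldots,y_n$, linearly independent
  modulo $K$, with $y_j = c_j/N$ for $j \le g$ and with each $u_j$ in
  $K + \sum_i \Z y_i$. The field $F = K(y,e^y)$ contains $u$, $e^u$ and
  $R$.

  We claim that $dy_1,\ldots,dy_g,\omega_1,\ldots,\omega_n$ form a basis
  of $\Omega_{F/K}$, where the $\omega_i$ are taken at $(y,e^y)$. Modulo
  their span we have $dc = 0$ and $de^{u_j} = e^{u_j}du_j$.
  Differentiating the system gives $J\,du = 0$, so $du = 0$, and then
  $dy = 0$ and $de^y = 0$. So these forms span. By (\ref{constants}), $K$
  is the field of common constants of the $\partial_b$ for $b \notin T$.
  Fact~\ref{Ax} gives $\td(F/K) \ge n+g$, which proves the claim.

  Choose a nonzero $h \in K[y,e^{\pm y}]$ such that
  $R' = K[y,e^{\pm y},1/h]$ contains $R$ and is smooth over $K$, with
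  $\Omega_{R'/K}$ free on these $n+g$ forms. Then $V = \Spec R'$ is a
  locally closed subvariety of $\G^n$, and its first $g$ coordinates
  give a smooth map to affine $g$-space. The image is open, so it
  contains a point $q \in \Q^g$. A component $V'$ of the fibre over $q$
  is defined over $K$ and satisfies the hypothesis of
  lemma~\ref{blurred}. Let $p = (a,a') \in V'(M)$ be given by that
  lemma.

  If $\partial$ is an E-derivation vanishing on $K$, then $\partial p$
  is tangent to $V'$ at $p$. It is annihilated by each $\omega_i$,
  because $a_i'e^{-a_i} \in k$. Hence $\partial p = 0$. By
  fact~\ref{derivations}, $p$ has coordinates in $K$, and evaluation at
  $p$ is a $K$-algebra homomorphism $\pi : R' \to K$.

  Let $b \in T$. We check that $\partial_b(R') \subs R'$. By smoothness,
  $\partial_b\restrict{K}$ extends to a derivation $\partial'$ of $R'$.
  After adding a $K$-linear derivation we may assume that
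  $\partial' y_j = 0$ for $j \le g$ and
  $\partial' e^{y_i} = e^{y_i}\partial' y_i$ for all $i$. Then
  $\partial_b - \partial' : R' \to M$ is a $K$-linear derivation
  annihilating our basis of $\Omega_{R'/K}$, so it is zero.

  Now $\pi\partial_b - \partial_b\pi : R' \to K$ is a $K$-linear
  derivation along $\pi$, that is, a tangent vector to $V$ at $p$. It is
  annihilated by $dy_j$ for $j \le g$, since
  $\partial_b y_j = \partial_b q_j = 0$. It is annihilated by
  $\omega_i$, since $\partial_b e^{y_i} = e^{y_i}\partial_b y_i$ and
  $\partial_b a_i' = a_i' \partial_b a_i$. So
  $\pi\partial_b = \partial_b\pi$ for every $b \in T$.

  Finally let $x \in R \cap L_S$. Then $\pi(x) \in L_T$, and for
  $b \in T \minus S$ we have $\partial_b\pi(x) = \pi(\partial_b x) = 0$.
  By (\ref{constants}), $\pi(x) \in L_{S \cap T}$.
\end{proof}

Following \cite{BZ11}, algebraically closed fields $L_i$ are said to be
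\emph{from an independent system} if there is a set $t$, algebraically
independent over $\Q$, such that each $L_i$ is the algebraic closure of
$\Q(t_i)$ for some $t_i \subs t$.

\begin{cor}\label{independent system}
  In a Zilber field, and in $\Cexp$, the fields $L_S$ for
  $S \subs \mathcal{B}$ are from an independent system.
\end{cor}
\begin{proof}
  For each finite $S \subs \mathcal{B}$, choose a transcendence basis
  $t_S$ of $L_S$ over the subfield generated by the $L_{S'}$ for
  $S' \subsetneq S$. For any $S$, the field $L_S$ is the algebraic
  closure of the field generated by the $t_{S'}$ for finite
  $S' \subs S$. The sets $t_S$ are disjoint, as
  $L_S \cap L_{S'} = L_{S \cap S'}$. We must show that their union is
  algebraically independent.

  If not, let $u$ be a minimal dependent subset, and let $T$ be maximal
  among the sets $S$ such that $u$ meets $t_S$. Then $u \cap t_T$ is a
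  zero of a polynomial over $\Z[u \minus t_T]$ with some nonzero
  coefficient $\gamma$. Apply proposition~\ref{specialization} to
  $L_T[u,1/\gamma]$. The map $\pi$ fixes $u \cap t_T$, and
  $\pi(\gamma) \neq 0$. Each other element of $u$ lies in some $t_S$
  with $S \not\supseteq T$, so is sent into $L_{S \cap T}$ with
  $S \cap T \subsetneq T$. Applying $\pi$ to the polynomial contradicts
  the choice of $t_T$.
\end{proof}

\section{Excellence of Zilber's fields}

Now let $M$ be the Zilber field of dimension $\aleph_0$. We write
$\gen{X}$ for the $\Q$-span of $X$. For a finite-dimensional
$\Q$-subspace $A \subs M$, let $d(A)$ be its dimension in the sense of
$\ecl$, and let
\[\delta(A) = \td \Q(A,e^A) - \dim_\Q A.\]
We say $A$ is \emph{strong} if $\delta(A) = d(A)$. The following are
standard properties of the construction; see \cite{Zil05b} and
\cite{BK18}.

\begin{fact}\label{predimension}
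  Let $A$ and $A'$ be finite-dimensional subspaces of $M$.
  \begin{enumerate}
  \item $\delta(A+A') + \delta(A \cap A') \le \delta(A) + \delta(A')$.
  \item $\delta(A) \ge d(A)$, and $A$ is contained in a
    finite-dimensional strong subspace of $\ecl(A)$.
  \item Suppose $A$ and $A'$ are strong and contain $\tau$. Let
    $\theta : \Q(A,e^A) \to \Q(A',e^{A'})$ be a field isomorphism with
    $\theta(\tau) = \tau$, $\theta(A) = A'$, and
    $\theta(e^a) = e^{\theta(a)}$ for $a \in A$. Then $\theta$ extends to
    an automorphism of $M$.
  \end{enumerate}
\end{fact}

We also need the thumbtack lemma of Bays and Zilber, which we state in
terms of Galois groups.

\begin{fact}[\cite{BZ11}]\label{Kummer}
  Let $L_1,\ldots,L_n$ be algebraically closed fields of characteristic
  zero from an independent system, with $n \ge 1$, and let $P$ be their
  compositum. Let $v_1,\ldots,v_l$ be nonzero elements of an extension
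  of $P$ which are multiplicatively independent modulo
  $\prod_i L_i^\times$. Then the extension of $P(v)$ generated by all
  roots of the $v_j$ has Galois group open in $\widehat{\Z}(1)^l$.
\end{fact}

\begin{theorem}\label{main}
  Every countable crown in a Zilber field is good. Hence the class of
  Zilber fields satisfies axioms III and III${}^{\mathrm{S}}$, and is a
  quasiminimal excellent class in the original sense.
\end{theorem}
\begin{proof}
  The closure of a countable crown is isomorphic to a closed subset of
  $M$, so we may take $C = \bigcup_{i=1}^n L_{B_i}$, with the $B_i$
  contained in a basis $\mathcal{B}$ of $M$. Let $P$ be the compositum
  of the faces, and let $D = \gen{C}$ be their sum. Then $\tau \in D$
  and $e^D = \prod_i L_{B_i}^\times \subs P$.

  \medskip\noindent\emph{Step 1. Each finite subset of $D$ lies in a
  finite-dimensional strong subspace of $D$.}

  Write each given element as a sum of elements of the faces. For each
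  $i$, choose a finite $S_i \subs B_i$ whose closure contains the
  summands from the $i$th face. Then choose a finite-dimensional strong
  $A_i \subs L_{S_i}$ containing $S_i$ and those summands. We show by
  induction on $j$ that $A_1 + \cdots + A_j$ is strong. Put
  $A = \sum_{i<j} A_i$ and $S = \bigcup_{i<j} S_i$. Since $A \cap A_j$
  contains $S \cap S_j$, we have
  \[\delta(A + A_j) \le \delta(A) + \delta(A_j) - d(A \cap A_j)
    \le |S| + |S_j| - |S \cap S_j| = d(A + A_j),\]
  as required.

  \medskip
  Now fix a finite tuple $x$ from $\ecl(C)$. Choose a finite-dimensional
  $A_0 \subs D$, containing $\tau$, with $x$ in $\ecl(A_0)$. Choose a
  finite-dimensional strong subspace $E \subs \ecl(A_0)$ containing
  $A_0$ and $x$.

  \medskip\noindent\emph{Step 2. Let $A$ and $E'$ be finite-dimensional
  strong subspaces containing $A_0$, with $E' \subs \ecl(A_0)$. Then
  $A + E'$ is strong.}

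  Indeed $\delta(A \cap E') \ge d(A_0) = \delta(E')$, so
  $\delta(A+E') \le \delta(A) = d(A+E')$.

  \medskip\noindent\emph{Step 3. There is a basis $a$ of $E$ over
  $E \cap D$ such that all coherent systems of roots of $e^a$ are
  conjugate over $P(a,e^a)$.}

  Start with any basis $a = (a_1,\ldots,a_l)$. It is linearly
  independent modulo $D$, and $D$ contains the kernel of $\exp$, so
  $e^a$ is multiplicatively independent modulo $e^D$. By
  corollary~\ref{independent system}, fact~\ref{Kummer} applies to
  $e^a$. The field $P(a,e^a)$ is finitely generated over $P(e^a)$, so
  the part of it algebraic over $P(e^a)$ has finite degree. Therefore
  the Galois group of $P(a,e^{\gen{a}})$ over $P(a,e^a)$ is still open
  in $\widehat{\Z}(1)^l$, and contains $m\widehat{\Z}(1)^l$ for some
  $m \ge 1$. Replace $a$ by $a/m$.

  \medskip\noindent\emph{Step 4. The type of $x$ over $C$ is determined
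  over a finite set.}

  Let $I$ be the ideal of polynomials over $P$ vanishing at $(a,e^a)$.
  Choose a finite $C_0 \subs C$ such that $I$ has generators with
  coefficients in $\Q(C_0)$, such that $E \cap D \subs \gen{C_0}$, and
  such that $C_0 \subs \ecl(C_0 \cap \mathcal{B})$. In particular $x$
  lies in $\ecl(C_0)$.

  Suppose $\tp(x'/C_0) = \tp(x/C_0)$. By lemma~\ref{fix basis} there is
  $\sigma \in \Aut(M)$ fixing $C_0 \cup \mathcal{B}$ pointwise with
  $\sigma(x) = x'$. It preserves each face, so it preserves $P$ setwise,
  and it fixes the generators of $I$. Hence, with $a' = \sigma(a)$, the
  ideal of $(a',e^{a'})$ over $P$ is also $I$. So there is an
  isomorphism over $P$ taking $(a,e^a)$ to $(a',e^{a'})$. By step 3 it
  extends to an isomorphism
  \[\theta : P(a,e^{\gen{a}}) \to P(a',e^{\gen{a'}})\]
  which fixes $P$ pointwise and takes $e^{a_j/r}$ to $e^{a_j'/r}$ for
  all $j$ and all $r \ge 1$. The maps $\theta$ and $\sigma$ agree on $E$,
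  so $\theta(x) = x'$.

  Let $C_1 \subs C$ be finite. By step 1 there is a finite-dimensional
  strong $A \subs D$ containing $C_0 \cup C_1$. By step 2, applied to
  $E$ and to $\sigma(E)$, both $A + \gen{a} = A + E$ and
  $A + \gen{a'} = A + \sigma(E)$ are strong. The map $\theta$ fixes $A$
  and $e^A$, takes the first of these subspaces to the second, and
  commutes with $\exp$ on it. By fact~\ref{predimension}, some
  automorphism of $M$ fixes $C_1$ and takes $x$ to $x'$. As $C_1$ was
  arbitrary, $\tp(x'/C) = \tp(x/C)$.

  So $C$ is good, and the rest follows from theorem~\ref{equivalence}.
\end{proof}

\section{Questions}

\begin{enumerate}
\item By proposition~\ref{infinite core}, excellence can fail only when
  the intersection of the faces is finite-dimensional. In
  theorem~\ref{example} that intersection is empty. Is there a class in
  which it fails with intersections of every finite dimension?

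\item The crown in theorem~\ref{example} has two faces. Is there, for
  each $n \ge 2$, a class satisfying I, II and IV in which all countable
  crowns with at most $n$ faces are good, but some crown with $n+1$
  faces is not?

\item Does theorem~\ref{main} hold for all the classes of
  $\Gamma$-fields constructed in \cite{BK18}?

\item Corollary~\ref{independent system} holds in $\Cexp$. What is
  missing there is homogeneity. Does $\Cexp$, with its
  exponential-algebraic elements named and in a suitable expansion by
  definitions, satisfy axiom II? A positive answer would prove Zilber's
  quasiminimality conjecture.
\end{enumerate}

\end{document}
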